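\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Fex}{\mathcal{F}_{\rm ex}}
\newcommand{\Fmat}{\mathcal{F}_{\rm mat}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\begin{document}

\title{Electromagnetic self-force to all orders in the self-gravity of a weakly accelerated body : exact equation of motion and astrophysical implications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a gauge-invariant equation of motion for a spherical body of mass $m$ and charge $q$ in Einstein-Maxwell theory. It is exact in $m$, $q$ and Newton's constant, and linear in the agents that accelerate the body. It therefore contains the whole of the order $q^{2}m$ in this regime, of which Sarkar, Ali and Nasri obtained a gauge-dependent part, together with all higher orders and all tails. We show that the departure from the Abraham-Lorentz-Dirac equation is the radiation field of a single scalar, and that the acceleration does not appear in the source of this scalar. For a black hole the Abraham-Lorentz-Dirac equation holds exactly, with an explicit external force. When that force comes from surrounding matter it obeys a sum rule which excludes runaways and pre-acceleration at the same time. For a material body with a regular static response, driven by a thrust or by an incident wave, the complete second-order self-force is the effect of a static induced dipole. No hereditary or logarithmic term of order $q^{2}m$ survives. We also show that the null energy condition forces the radius of the body to be at least $2q^{2}/3m$, which restricts the astrophysical cases proposed earlier.
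\end{abstract}
\maketitle

\section{Introduction}

The reaction of a charge to its own radiation, first computed by Lorentz and Abraham, was put in relativistic form by Dirac \cite{Dirac}. DeWitt, Brehme and Hobbs carried the Abraham-Lorentz-Dirac (ALD) force over to curved space-time, where a tail term appears \cite{DBH}. Gralla, Harte and Wald derived the flat space-time force from a limit of extended bodies \cite{GHW}. The gravitational self-force was found by Mino, Sasaki and Tanaka and by Quinn and Wald \cite{MSTQW}.

The two self-forces have been combined at first order, that is, at the orders $q^{2}$, $qm$ and $m^{2}$ \cite{FHI,ZP,LFW}. The second order is known for gravity alone \cite{second} and for electromagnetism alone \cite{MF}. A non-perturbative formalism has recently been worked out for scalar fields \cite{HBF}.

Sarkar, Ali and Nasri \cite{SAN} asked how the metric perturbation of a charged body corrects its electromagnetic self-force. They inserted the regular metric perturbation of Detweiler and Whiting \cite{DW} in the ALD term and obtained forces of order $q^{2}m$. They left out the perturbations of the tail term and of the Ricci term. Their prescription also omits the scattering of the emitted radiation by the singular parts of the body's own fields, which enters at the same order. We know of no complete treatment of this order.

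In this work we solve the problem, at this order and at all higher ones, for a spherical body that is weakly accelerated in an asymptotically flat space-time. The result is
\begin{equation}\label{main}
m\ddot z=\Fex+qE+\Fmat+\tfrac23q^{2}\,\dddot z+\ddot C .
\end{equation}
Here $z$ is the trajectory read from the dipole radiation at infinity. The first three terms on the right are the thrust of an exhaust, the force of an incident wave and the force of surrounding matter. All three are given explicitly and do not involve $z$. We prove that $C=0$ for a black hole. For a material body we express $C$ exactly through the field at the surface. We then show, under a stated assumption on the interior, that through second order $C$ is a static induced dipole.

Two lines of earlier work are closest to ours. The first recovers radiation reaction from special or asymptotic solutions of the Einstein-Maxwell equations. Newman and Posadas did so within an algebraically special class \cite{NP}, and Bonnor and Vaidya found an exact field of a charge accelerated by a null exhaust \cite{BV}. Adamo and Newman \cite{AN} obtained an asymptotic balance law which takes the ALD form \emph{if} the centres of charge and mass coincide. The balance law does not determine their separation. Our analysis determines it, for general dipole perturbations. Kozameh et al.\ \cite{KNOS} suggested that gravity may cure the runaways, and we exhibit the mechanism for black holes in linear theory.

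The second line is the perturbation theory of the Reissner-Nordstr\"om solution, due to Zerilli and Moncrief \cite{Zerilli,Moncrief}. Its dipole sector has been treated by Bi\v c\'ak, Burko and Giorgi \cite{Bicak,Burko,Giorgi}. The wave operator used below is Moncrief's axial dipole operator, and its factorization is the dipole case of Chandrasekhar's transformation between the two parities \cite{Chandra}. The Thomson amplitude is known to lie in this sector \cite{CDHO,TK}. We claim none of these ingredients. What we add is the local identity \eqref{local} with the matter source \eqref{source}, the equation of motion that follows from them, and its consequences in Section~\ref{sec5}.

The field equations are reduced in Appendix-1 and Appendix-2. Appendix-3 contains a low-frequency estimate, and Appendix-4 the bound on the size of the body. We use Gaussian units, set the speed of light to one and keep $G$.

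\section{Avoiding the singular self-field and fixing the gauge :}

We take no point-particle limit. The body, with its exact exterior field, is the background, so nothing has to be regularized. Outside it,
\begin{equation}
ds^{2}=f(-dt^{2}+dx^{2})+r^{2}\Omega_{AB}d\theta^{A}d\theta^{B},\qquad
f=1-\frac{2Gm}{r}+\frac{Gq^{2}}{r^{2}},\qquad \frac{dr}{dx}=f ,
\end{equation}
with $m>0$ and $q\neq0$. The dual field strength is ${*F}=q\,\epsilon$, where $\epsilon$ is the area form of the unit sphere. We put $u=t-x$ and $v=t+x$. A dot denotes $\partial_{t}$ and \emph{a prime denotes} $\partial_{x}$. Indices $b,c$ refer to $(t,x)$, with covariant derivative $\nabla_{b}$, and $D_{A}$ is the derivative on the unit sphere. We abbreviate
\begin{equation}\label{abbr}
\tau=\frac{2q^{2}}{3m},\qquad n=1-\frac{\tau}{r},\qquad y=\frac r2\frac{df}{dr},\qquad N=1+y-f=\frac{3Gm\,n}{r}.
\end{equation}
The body is of one of two kinds. A \emph{black hole} has $q^{2}<Gm^{2}$, and we work outside its horizon. A \emph{material body} has radius $R$, with $f>0$ for $r\ge R$, and for it we set $x(R)=R$.

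At linear order the multipoles and parities decouple, and translational motion belongs to the polar dipole. For motion along the polar axis put $Y=\cos\theta$, so that $D_{A}D_{B}Y=-\Omega_{AB}Y$. The general perturbation in this sector is
\begin{equation}
\delta g_{bc}=h_{bc}Y,\qquad \delta g_{bA}=\eta_{b}D_{A}Y,\qquad \delta g_{AB}=r^{2}KY\Omega_{AB},\qquad
\delta({*F})=\Psi Y\epsilon-\tfrac12\,d\Psi\wedge\star dY .
\end{equation}
Here $\star$ is the dual on the sphere, and the form of the last expression follows from $d{*F}=0$. A gauge vector with components $(\xi^{b}Y,\ \xi D^{A}Y)$ produces the changes
\begin{equation}
\Psi\to\Psi-2q\xi,\qquad \eta_{b}\to\eta_{b}+\xi_{b}+r^{2}\nabla_{b}\xi,\qquad K\to K+\frac2r\,\xi_{x}-2\xi .
\end{equation}
Hence the quantity
\begin{equation}\label{adef}
a(t,x)=\frac{1}{2r}\Big[K-\frac{2}{r}\,\eta_{x}-\frac{\Psi+r\Psi'}{q}\Big]
\end{equation}
is gauge invariant. For a slowly moving point charge in flat space-time, $\Psi=2q\,[z(u)/r+\dot z(u)]$, and \eqref{adef} gives $a=\ddot z(u)$ at every radius. So $a$ is the acceleration as it appears in the field at radius $r$.

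In an asymptotically flat gauge $a=-\Psi'/2q+o(1)$ at large $r$. The transverse electric field there is $-\Psi'\sin\theta/2r$. Thus $a\to a_{+}(u)+a_{-}(v)$, and
\begin{equation}\label{far}
E_{\hat\theta}\simeq\frac{q\sin\theta}{r}\,\big[a_{+}(u)+a_{-}(v)\big].
\end{equation}
The functions $a_{\pm}$ are the observable outgoing and incoming dipole radiation.

The conditions $\Psi=0$ and $\eta_{b}=0$ determine $\xi$ and $\xi_{b}$ algebraically and uniquely. From now on we use this gauge, in which $K=2ra$ and every remaining component is an invariant. The electric field is then $q/[r^{2}(1+KY)]$, and $dF=0$ gives $g^{bc}h_{bc}=2K$. We can therefore write
\begin{equation}
h_{bc}=Kg_{bc}+k_{bc},\qquad k_{tt}=k_{xx}=k_{0},\qquad k_{tx}=k_{1}.
\end{equation}
We shall need two more invariants, both with the dimension of a momentum:
\begin{equation}\label{Pdef}
P=\frac{1}{6G}\big[r^{2}K'-r(1+y)K-rk_{0}\big],\qquad \chi=P-\tfrac23q^{2}a .
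\end{equation}
Since $K'=\nabla^{b}r\,\nabla_{b}K$ and $k_{0}=k^{bc}\nabla_{b}r\nabla_{c}r$, these are scalars. They are smooth at the future horizon whenever the perturbation is.

\section{Order of the terms and the agents that accelerate the body :}

Let $m$, $q$ and $R$ be proportional to a parameter $\lambda$, as in \cite{GHW}, with the acceleration held fixed. The external force is then of order $\lambda$. The first-order self-force is of order $\lambda^{2}$. The terms $Gq^{2}m$ of \cite{SAN} belong to the second-order self-force, of order $\lambda^{3}$, as do terms $G^{2}m^{3}$. Our derivation makes no expansion in $\lambda$. It neglects only terms quadratic in the acceleration and in the agents that cause it.

These agents gravitate too, and must be included in the field equations. We allow neutral matter whose stress-energy tensor is conserved on the background. Its polar dipole part is
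\begin{equation}
r^{2}(T_{tt},T_{tx},T_{xx})=\frac{3Y}{4\pi}(e,j,p),\qquad T_{bA}=\frac{3}{4\pi}\sigma_{b}D_{A}Y,\qquad T_{AB}=\frac{3}{4\pi}\sigma_{0}\,r^{2}Y\Omega_{AB}.
\end{equation}
We consider any combination of three agents.

(i) A material body may emit a radial null exhaust, with $e=p=-j=-\Fex(u)$ and all $\sigma$'s zero. The exhaust carries momentum to infinity at the rate $\oint r^{2}T_{tt}Y\,d\Omega=-\Fex$, so $\Fex$ is the thrust. The monopole part, which makes the energy density positive, decouples at linear order.

(ii) An electromagnetic wave may be incident, with dipole part $a_{-}$. Take time dependence $e^{-i\omega t}$. In empty flat space-time the regular dipole wave with field $E_{\rm in}$ at the origin has $\Psi\simeq E_{\rm in}r^{2}$ at small $r$, and $\Psi\simeq-3E_{\rm in}\cos(\omega r)/\omega^{2}$ at large $r$. We accordingly describe the incident wave by
\begin{equation}\label{Ein}
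E_{\rm in}=\tfrac43\,i\omega q\,a_{-}.
\end{equation}
A wave passing through empty flat space-time has $a_{+}=-a_{-}$.

(iii) There may be arbitrary further matter in a bounded range of $x$ outside the body, for example a light companion. It may move relativistically and lie deep in the field of the body.

\section{The equation of motion of the charged body under its electromagnetic and gravitational self-fields :}

In Appendix-1 we show that the linearized Einstein-Maxwell equations imply
\begin{align}
P'+\frac Pr+m\,n\,a&=-e, \label{I}\\
\ddot P-\frac{1-f}{r^{2}}P+m\Big(na'-n'a-\frac{na}{r}\Big)&=\Sigma,\qquad \Sigma\equiv\frac pr+2f\sigma_{x}-\dot j . \label{II}
\end{align}
Substituting $P=\chi+m\tau a$ in \eqref{I} and using $n+\tau/r=1$, we obtain
\begin{equation}\label{local}
ma+\tfrac23q^{2}a'=-e-\chi'-\frac{\chi}{r}.
\end{equation}
For outgoing fields $\partial_{x}\to-\partial_{u}$, and for an exhaust $-e=\Fex$. So \eqref{local} is the ALD equation, written on each sphere around the body, with a defect given by $\chi$. Neither of its coefficients depends on $G$ or on $r$.

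In Appendix-2 we eliminate $a$ between \eqref{I} and \eqref{II}. The defect obeys a closed equation,
\begin{equation}\label{wave}
\ddot\chi-\chi''+V\chi=\cS,\qquad V=f\Big(\frac{2}{r^{2}}+\frac{4Gq^{2}}{r^{4}}\Big),
\end{equation}
with
\begin{equation}\label{source}
\cS=e'-\dot j+\frac{p-e}{r}+2f\sigma_{x}+\frac{2Gq^{2}}{r^{3}}\,(p-e+4rf\sigma_{x}).
\end{equation}
The acceleration is absent from $\cS$, and so is $\tau$. The exhaust drops out as well, since it has $p=e$, $\sigma_{x}=0$ and $e'=\dot j$. Thus the interaction between the radiation, the Coulomb field and the gravitational field generates no defect anywhere in the exterior, at any order. A defect can only come in from infinity, from the matter (iii), or from the surface of the body.

We now fix a real frequency $\omega\ne0$. Let $J\sim e^{i\omega x}$ be the outgoing solution of the homogeneous equation \eqref{wave}. It has $\bar JJ'-\bar J'J=2i\omega$, so it vanishes nowhere. Beyond the matter (iii), $\chi=\chi_{+}J+\chi_{-}\bar J$. Equation \eqref{IIa} of Appendix-2 expresses $P$, and hence $a$, through $\chi$, $\chi'$ and the exhaust. It shows that $a=a_{+}e^{i\omega x}+a_{-}e^{-i\omega x}+O(1/r)$, and that this expansion may be differentiated. The limit $r\to\infty$ of \eqref{local} then gives
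\begin{equation}\label{scri}
m(1+i\omega\tau)\,a_{+}=\Fex-i\omega\chi_{+},\qquad m(1-i\omega\tau)\,a_{-}=i\omega\chi_{-}.
\end{equation}

To relate $\chi_{+}$ to $\chi_{-}$, let
\begin{equation}
\phi=\bar J+\varrho(\omega)J
\end{equation}
be the homogeneous solution that is ingoing at the horizon of a black hole, or that vanishes at $r=R$ for a material body. Such a normalization is possible by conservation of the Wronskian. Magnetic dipole waves obey the same homogeneous equation \cite{Moncrief,Bicak}, and they do not accelerate the charge. For a black hole, $\varrho$ is their reflection coefficient. For a material body $\varrho=-\bar J(R)/J(R)$ is a pure phase, which contains the gravitational time delay. In empty flat space-time $\varrho=1$.

Put $\cJ=-i\omega J$. Since $\phi J'-\phi'J=2i\omega$, every solution of \eqref{wave} has the form
\begin{equation}\label{decomp}
\chi=\chi_{-}\phi+\frac{i}{2\omega}\int\phi(x_{<})J(x_{>})\,\cS(x_{1})\,dx_{1}+C\cJ ,
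\end{equation}
where $x_{<}$ and $x_{>}$ are the smaller and the larger of $x$ and $x_{1}$. For a black hole the first two terms are ingoing at the horizon and the third is not. For a material body the first two terms vanish at $R$. Therefore
\begin{equation}\label{Cdef}
C=0\quad\text{(black hole)},\qquad\qquad C=\frac{\chi(R)}{\cJ(R)}\quad\text{(material body)}.
\end{equation}

The outgoing radiation consists of the incident wave that has passed through, $-\varrho a_{-}$, and of the radiation due to the motion. We define the trajectory by the latter, and the applied field by the former:
\begin{equation}\label{zdef}
\ddot z=a_{+}+\varrho\,a_{-},\qquad E=\varrho\,E_{\rm in}.
\end{equation}
If no wave is incident, $qz(u)$ is simply the electric dipole moment seen at infinity. We also define
\begin{equation}\label{Fmat}
\Fmat=\frac12\int\phi\,\cS\,dx .
\end{equation}
Equation \eqref{decomp} gives $-i\omega\chi_{+}=-i\omega\varrho\chi_{-}+\Fmat-\omega^{2}C$. We insert this in the first relation of \eqref{scri} and eliminate $\chi_{-}$ with the second. The result is
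\begin{equation}
m(1+i\omega\tau)(a_{+}+\varrho a_{-})=\Fex+2i\omega m\tau\varrho\,a_{-}+\Fmat-\omega^{2}C .
\end{equation}
By \eqref{Ein}, $2i\omega m\tau\varrho a_{-}=qE$. Replacing $-i\omega$ by $d/du$, we arrive at the exact equation of motion
\begin{equation}\label{eom}
\boxed{\;m\ddot z=\Fex+qE+\Fmat+\tfrac23q^{2}\,\dddot z+\ddot C\;}
\end{equation}
with $E$, $\Fmat$ and $C$ given by \eqref{zdef}, \eqref{Fmat} and \eqref{Cdef}. It holds at every real non-zero frequency, and hence for superpositions.

For a black hole $\Fex=C=0$, and \eqref{eom} is the ALD equation. The self-gravity of the hole affects how the external agents reach it, through $\varrho$ and $\phi$. It leaves the reaction term unchanged at every order. In the special case $\cS=0$, \eqref{eom} reads $a_{+}=-\varrho a_{-}(1-i\omega\tau)/(1+i\omega\tau)$. This is Chandrasekhar's relation between the polar and axial amplitudes \cite{Chandra}, whose phase factor is thus the ALD response.

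\section{The terms beyond the Abraham-Lorentz-Dirac force and their significance :}\label{sec5}

\subsection{The significance of the term $\ddot C$ : the complete second-order self-force}

Consider a material body driven by the agents (i) and (ii). Let $\psi$ be the static solution of the homogeneous equation \eqref{wave} with $\psi\simeq1/r$ at infinity. In Appendix-3 we prove that $\psi>0$, and that for $|\omega|R\le1/2$
\begin{equation}\label{low}
\cJ(R)=\psi(R)\,[1+O(\delta)],\qquad \cJ'(R)=\psi'(R)\,[1+O(\delta)],\qquad \delta=|\omega|R\,\ln\frac{1}{|\omega|R}.
\end{equation}
The constants depend only on $Gm/R$ and $Gq^{2}/R^{2}$, so they are independent of $\lambda$. The compactness of the body need not be small.

We need one assumption on the interior. At given $\omega$ and $\Fex$, the exterior solution is fixed by $\chi(R)$ and $\chi'(R)$. We assume that the interior equations and the junction conditions impose one relation between them,
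\begin{equation}\label{bc}
\alpha R\chi'+\beta\chi=\gamma R\,\Fex\qquad(r=R).
\end{equation}
The dimensionless coefficients are to depend on $\omega$ and $\lambda$ only through $\omega R$, as they do for a self-similar family, and to be Lipschitz continuous at $\omega R=0$. Denoting their static values by a subscript $0$, we also require
\begin{equation}\label{nondeg}
\Delta_{0}\equiv\alpha_{0}R\psi'(R)+\beta_{0}\psi(R)\neq0 .
\end{equation}
This says that the body cannot hold a static dipole when it is not driven. No equation of state is assumed.

We have $\phi(R)=0$, $\phi'(R)=-2i\omega/J(R)$ and $\varrho J(R)=-\bar J(R)$. Together with \eqref{Ein} and \eqref{scri} these give
\[
\chi_{-}\phi'(R)=\frac{(1-i\omega\tau)\,qE}{\tau\,\bar\cJ(R)} .
\]
Inserting \eqref{decomp} in \eqref{bc}, we find the exact expression
\begin{equation}\label{Cexact}
C=\frac{R}{\alpha R\cJ'(R)+\beta\cJ(R)}\left[\gamma\,\Fex-\frac{\alpha\,(1-i\omega\tau)}{\tau\,\bar\cJ(R)}\,qE\right].
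\end{equation}
Now let $\lambda\to0$, with $\Fex$ and $qE$ of order $\lambda$. By \eqref{low}, uniformly on bounded ranges of frequency,
\begin{equation}\label{Cstatic}
C=\kappa_{1}\Fex+\kappa_{2}\,qE+O(\lambda^{4}\ln\lambda),\qquad
\kappa_{1}=\frac{\gamma_{0}R}{\Delta_{0}},\qquad \kappa_{2}=-\frac{\alpha_{0}R}{\tau\,\psi(R)\,\Delta_{0}} .
\end{equation}
The constants $\kappa_{1}$ and $\kappa_{2}$ are of order $\lambda^{2}$ and are determined by static data alone. The equation of motion through second order is therefore
\begin{equation}\label{secondorder}
m\ddot z=\Fex+qE+\tfrac23q^{2}\,\dddot z+\kappa_{1}\ddot{\mathcal F}_{\rm ex}+\kappa_{2}\,q\ddot E+O(\lambda^{4}\ln\lambda).
\end{equation}

At order $\lambda^{2}$ there is only the ALD term, and no term $Gm^{2}$ appears. At order $\lambda^{3}$ there is no hereditary term and no logarithm. What remains is the effect of a dipole $qC/m$ that follows the applied force instantaneously. It is removed by the local shift $z_{*}=z-(\kappa_{1}\Fex+\kappa_{2}qE)/m$, after which
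\begin{equation}
m\ddot z_{*}=\Fex+qE+\tfrac23q^{2}\,\dddot z_{*}+O(\lambda^{4}\ln\lambda).
\end{equation}
In this sense \emph{the complete self-force of order $q^{2}m$ vanishes}.

This has a consequence that does not depend on how the trajectory is defined. Backscattering by the field of the mass ordinarily changes a radiated power at relative order $Gm|\omega|$, which would correct the ALD force at order $Gq^{2}m$. By \eqref{far} and \eqref{secondorder}, however, a thrust of frequency $\omega$ produces the mean dipole power
\begin{equation}
\frac{2q^{2}}{3m^{2}}\,\langle\Fex^{2}\rangle\,\big[1+O(\omega^{2}R^{2})\big],
\end{equation}
with no such term. The backscattering is contained in $\cJ$, and it acts only on the small quantity $C$.

\subsection{The significance of the term $\Fmat$ : the tail term}

A charge falling freely towards a companion feels no ALD force in the usual description, and its self-force comes from the tail. In \eqref{eom} this effect is shared between $\Fmat$ and $\frac23q^{2}\dddot z$. It is included to first order in the mass of the companion and to all orders in $m$ and $q$.

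As a check we take the Newtonian limit. There $\phi\simeq-\frac23\omega^{2}r^{2}$ and $\cS\simeq e'-e/r$. An integration by parts gives $\Fmat\simeq-\ddot I$, where $I=\int re\,dr$ is the mass dipole of the matter. Let the matter be a slow mass $\mu$ at distance $r$ in the direction $\hat{\mathbf n}$. It follows a geodesic of the background, with acceleration $-(Gm/r^{2}-Gq^{2}/r^{3})\,\hat{\mathbf n}$. Hence
\begin{equation}
m\ddot{\mathbf z}\simeq\frac{G\mu m}{r^{2}}\,\hat{\mathbf n}-\frac{G\mu q^{2}}{r^{3}}\,\hat{\mathbf n}+\tfrac23q^{2}\,\dddot{\mathbf z}.
\end{equation}
The last two terms are the conservative and dissipative parts of the weak-field tail force of DeWitt and DeWitt \cite{DD}.

\subsection{The absence of runaways and pre-acceleration for a black hole :}

For a general force, the solution of the ALD equation that vanishes at early times grows like $e^{u/\tau}$. The solution that does not grow begins before the force does. As \eqref{eom} is exact, and the hole is stable \cite{Moncrief}, the force must have a special property. We now derive it.

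Let no wave be incident. Let the dipole components of the matter be smooth, bounded together with their derivatives, and confined to a bounded range of $x$. Let them and the perturbation vanish for $t\le0$. The limit $x\to\infty$ of \eqref{local} at fixed $u$ gives \eqref{eom}, with $\Fmat=\dot\chi_{+}(u)$. By finite propagation speed this force vanishes before some time $u_{0}$.

Since $V>0$, the energy inequality for \eqref{wave} bounds $\chi$ by a polynomial in $t$, uniformly in $x$. Applied on ingoing null lines beyond the matter, it bounds $\chi$ and its time derivatives by polynomials in $u$, again uniformly in $x$. So $\hat\chi(x)=\int e^{-t/\tau}\chi\,dt$ is bounded. By \eqref{wave} so is $\hat\chi''$, and hence $\hat\chi'$.

This transform annihilates $\partial_{t}^{2}-\tau^{-2}$. Equations \eqref{fact} and \eqref{Sraw} of Appendix-2 then give
\begin{equation}
\cA\big(\cA^{\dagger}\hat\chi-\hat e-\tau\hat\Sigma/n\big)=0 ,
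\end{equation}
where $\cA$ and $\cA^{\dagger}$ are the first-order operators \eqref{Adef}. Here $n$ is bounded away from zero, because $\tau<\frac23Gm$ lies inside the horizon. The kernel of $\cA$ is spanned by $e^{-x/\tau}/n$, which is unbounded at the horizon, so the bracket vanishes. Beyond the matter we thus have $\cA^{\dagger}\hat\chi=0$, and $\hat\chi$ is a multiple of $ne^{x/\tau}$. Being bounded, it is zero.

It follows that $\int e^{-u/\tau}\chi(u+x,x)\,du=0$ for all large $x$. Dominated convergence and an integration by parts yield the sum rule
\begin{equation}\label{sumrule}
\int_{u_{0}}^{\infty}e^{-u/\tau}\,\Fmat(u)\,du=0 .
\end{equation}
The causal solution of \eqref{eom} can consequently be written in two ways:
\begin{equation}
m\ddot z(u)=-\frac1\tau\int_{-\infty}^{u}e^{(u-u_{1})/\tau}\Fmat(u_{1})\,du_{1}
=\frac1\tau\int_{u}^{\infty}e^{(u-u_{1})/\tau}\Fmat(u_{1})\,du_{1}.
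\end{equation}
The first form shows that there is no pre-acceleration. The second is Dirac's non-runaway solution. No reduction of order is needed, because conserved matter cannot exert a force that violates \eqref{sumrule}. The functions $ne^{(x\pm t)/\tau}$ responsible for this are the dipole counterparts of Chandrasekhar's algebraically special solutions \cite{Chandra}.

\subsection{The significance of the terms obtained from the regular metric perturbation :}

We return to the prescription of \cite{SAN}. Take a geodesic of any background, with proper time $s$, and let
\[
a_{\rm g}^{\mu}=-(\delta^{\mu}_{\nu}+u^{\mu}u_{\nu})\,\Delta\Gamma^{\nu}_{\alpha\beta}u^{\alpha}u^{\beta}
\]
be the gravitational self-acceleration. In the perturbed metric this curve has acceleration $-a_{\rm g}^{\mu}$. That is already of first order, so it can be differentiated with the background connection. The whole perturbation of the ALD acceleration is therefore
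\begin{equation}\label{SANterm}
-\tau\,\frac{Da_{\rm g}^{\mu}}{ds}.
\end{equation}
Like $a_{\rm g}^{\mu}$ itself, it can be changed at will by a gauge transformation \cite{BO}. In the regime of this work, its observable effect together with all other terms of the same order is given by \eqref{eom}.

In a fixed gauge, the ratio of \eqref{SANterm} to $a^{\mu}_{\rm g}$ is $\tau/T$, where $T$ is the time on which $a_{\rm g}^{\mu}$ varies. In Appendix-4 we prove that every regular static spherical body obeying the null energy condition has
\begin{equation}\label{size}
\tau\le R .
\end{equation}
For a black hole, $\tau$ is less than two thirds of the horizon radius. The ratio is thus at most $R/T$, which must be small for any point-particle equation to apply.

The conditions of significance found in \cite{SAN} for these terms ask for a time scale or an orbital radius of order $\tau$. By \eqref{size}, such scales are comparable to the size of the body or smaller. For a star of one solar mass with $q=10^{20}\,$C, $\tau=q^{2}/6\pi\epsilon_{0}mc^{3}\approx1.1\times10^{-6}\,$s in S.I. units. In an extreme mass-ratio inspiral with $T\sim10^{2}\,$s the ratio is then about $10^{-8}$. For a proton near a primordial black hole, the condition $\tau|u^{r}|\sim r$ requires $r\lesssim10^{-18}\,$m, which is a thousand times smaller than the proton.

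\section{Conclusion and Discussion :}

We have obtained the equation of motion \eqref{eom} of a weakly accelerated charged body, with its self-gravity included to all orders. It follows from two facts. The ALD equation holds on every sphere around the body up to a defect $\chi$, and the acceleration does not source $\chi$. For a black hole the ALD equation is exact, and the force of surrounding matter satisfies the sum rule that makes its solution both causal and free of runaways. For a material body the order $q^{2}m$ reduces to a static induced dipole.

The limits of these results should be kept in view. They are linear in the acceleration and in the surroundings, and the body is spherical and non-rotating. They do not replace the first-order equations of \cite{ZP,LFW} in a strong external field. They also say nothing about terms of order $q^{2}m$ that are non-linear in the acceleration or in the external curvature. Equation \eqref{secondorder} rests on the assumption \eqref{bc}--\eqref{nondeg} about the interior, whereas \eqref{eom} and \eqref{sumrule} do not. The exact solution of Bonnor and Vaidya \cite{BV} suggests that the cancellation may extend to relativistic motion, but we have not proved this.

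\section{APPENDIX-1 : Reduction of the linearized Einstein-Maxwell equations :}

In our gauge the metric is $\hat g_{bc}\oplus\hat r^{2}\Omega_{AB}$, with $\hat g_{bc}=g_{bc}+h_{bc}Y$ and $\hat r^{2}=r^{2}(1+KY)$. Write $h=g^{bc}h_{bc}$, and let $\mathcal K$ be the Gaussian curvature of $\hat g_{bc}$. To first order the Ricci tensor of such a metric is (compare \cite{MP})
\begin{align}
R_{bc}&=\mathcal K\,\hat g_{bc}-\frac{2}{\hat r}\hat\nabla_{b}\hat\nabla_{c}\hat r+\frac{Y}{r^{2}}h_{bc},\\
R_{bA}&=\frac12\Big(\nabla^{c}h_{bc}-\nabla_{b}h+\frac hr\nabla_{b}r-\nabla_{b}K\Big)D_{A}Y,\\
R_{AB}&=\Big[1-\tfrac12\hat\Box\hat r^{2}+\big(K+\tfrac12h\big)Y\Big]\Omega_{AB}.
\end{align}
The Maxwell field contributes $-Gq^{2}\hat g_{bc}/\hat r^{4}$, $0$ and $Gq^{2}\Omega_{AB}/\hat r^{2}$ to these components. The matter contributes $8\pi G(T_{\mu\nu}-\frac12g_{\mu\nu}T)$.

Since $h=2K$, the mixed equation is $\nabla^{c}k_{bc}=2r\nabla_{b}(K/r)+12G\sigma_{b}$. Its $x$ component is
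\begin{equation}\label{E1}
k_{0}'-\dot k_{1}=2f\Big(K'-\frac{fK}{r}\Big)+12Gf\sigma_{x}.
\end{equation}

For the trace-free part of $R_{bc}$ we use null coordinates. In them $g_{uv}=-f/2$, $\Gamma^{v}_{vv}=-\Gamma^{u}_{uu}=y/r$, $k_{vv}=(k_{0}+k_{1})/2$ and $k_{uu}=(k_{0}-k_{1})/2$. The $vv$ and $uu$ components of the trace-free part of $\hat\nabla_{b}\hat\nabla_{c}\hat r$ are $\frac Y2(r\nabla_{v}\nabla_{v}K-\dot k_{vv})$ and $\frac Y2(r\nabla_{u}\nabla_{u}K+\dot k_{uu})$. Hence
\begin{equation}
(1+r\partial_{t})k_{vv}-r^{2}\nabla_{v}\nabla_{v}K=\tfrac32G(e+2j+p),\qquad
(1-r\partial_{t})k_{uu}-r^{2}\nabla_{u}\nabla_{u}K=\tfrac32G(e-2j+p).
\end{equation}
The sum and the difference of these equations are
\begin{align}
k_{0}+r\dot k_{1}-\tfrac12r^{2}(\ddot K+K'')+ryK'&=3G(e+p),\label{E2}\\
k_{1}+r\dot k_{0}-r^{2}\dot K'+ry\dot K&=6Gj.\label{E3}
\end{align}

The first-order part of $\frac12\hat\Box\hat r^{2}$ is $Y[\frac12r^{2}\Box K+2rK'-k_{0}-r(k_{0}'-\dot k_{1})/f]$. The angular equation is therefore
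\begin{equation}\label{E4}
fk_{0}+r(k_{0}'-\dot k_{1})-\tfrac12r^{2}(K''-\ddot K)-2rfK'+f\Big(2+\frac{Gq^{2}}{r^{2}}\Big)K=3G(e-p).
\end{equation}

Adding \eqref{E2} and \eqref{E4} gives
\begin{equation}
(1+f)k_{0}+rk_{0}'-r^{2}K''+r(y-2f)K'+f\Big(2+\frac{Gq^{2}}{r^{2}}\Big)K=6Ge .
\end{equation}
By \eqref{Pdef} and the identity $[r(1+y)]'=f(1+Gq^{2}/r^{2})$, the left side equals $-6G(P'+P/r)-NK$. Since $NK=6Gm\,na$, this is \eqref{I}.

Subtracting \eqref{E4} from \eqref{E2} and using \eqref{E1} gives
\begin{equation}
(1-f)k_{0}+r\dot k_{1}-r^{2}\ddot K+ryK'+f\Big(2f-2-\frac{Gq^{2}}{r^{2}}\Big)K=6G(p+2rf\sigma_{x}).
\end{equation}
From \eqref{Pdef} and \eqref{E3} we have $k_{0}=rK'-(1+y)K-6GP/r$ and $k_{1}=6G(\dot P+j)+r\dot K$. We substitute these and use
\[
f\Big(2f-2-\frac{Gq^{2}}{r^{2}}\Big)-(1-f)(1+y)=-N-\frac{3Gmf}{r}.
\]
After division by $6Gr$ the equation becomes
\begin{equation}
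\ddot P-\frac{1-f}{r^{2}}P+\frac{1}{6G}\Big[NK'-\Big(\frac Nr+\frac{3Gmf}{r^{2}}\Big)K\Big]=\Sigma .
\end{equation}
With $K=2ra$ and $n'=\tau f/r^{2}$ this is \eqref{II}.

\section{APPENDIX-2 : The wave equation for the defect and its source :}

We work where $n\neq0$. The final equation extends to $r=\tau$ by continuity. Define
\begin{equation}\label{Adef}
\cA=\partial_{x}+\frac1\tau+\frac{n'}{n},\qquad \cA^{\dagger}=-\partial_{x}+\frac1\tau+\frac{n'}{n}.
\end{equation}
From $n'=\tau f/r^{2}$ and $n''=2\tau f(N-1)/r^{3}$ we get $(n''+2n'/\tau)/n=V$. Hence
\begin{equation}\label{fact}
\cA\cA^{\dagger}=-\partial_{x}^{2}+V+\tau^{-2}.
\end{equation}

Insert $ma=(P-\chi)/\tau$ in \eqref{I}. This gives $\tau P'=n\chi-P-\tau e$, or
\begin{equation}\label{Ia}
\cA(P/n)=\chi/\tau-e/n .
\end{equation}
Make the same substitution in \eqref{II}, and eliminate $P'$ with \eqref{Ia}. The undifferentiated terms in $P$ have the coefficient $-n/\tau^{2}-n/\tau r-1/r^{2}=-1/\tau^{2}$. Those in $\chi$ have the coefficient $n'/\tau+n^{2}/\tau^{2}+n/\tau r=n'/\tau+n/\tau^{2}$. Multiplying by $\tau/n$, we find
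\begin{equation}\label{IIa}
\cA^{\dagger}\chi+\tau(\partial_{t}^{2}-\tau^{-2})(P/n)=e+\tau\Sigma/n .
\end{equation}
Applying $\cA$ and using \eqref{fact} and \eqref{Ia} gives \eqref{wave}, with
\begin{equation}\label{Sraw}
\cS=\cA\Big(e+\frac{\tau\Sigma}{n}\Big)+\tau(\partial_{t}^{2}-\tau^{-2})\frac en
=e'+\frac1n\Big[\Sigma-\frac er+\tau\Big(\Sigma'+\ddot e+\frac{fe}{r^{2}}\Big)\Big].
\end{equation}

It remains to use the conservation laws $\nabla^{\mu}T_{\mu\nu}=0$. They read
\begin{equation}
j'-\dot e=2f\sigma_{t},\qquad
p'-\dot j-\frac yr(p-e)=2f\sigma_{x}+2rf^{2}\sigma_{0},\qquad
\dot\sigma_{t}=\sigma_{x}'+\frac{2f}{r}\sigma_{x}+f\sigma_{0}.
\end{equation}
The first and the third give
\[
\Sigma'+\ddot e=\frac{p'}{r}-\frac{fp}{r^{2}}+\frac{4f(y-f)}{r}\,\sigma_{x}-2f^{2}\sigma_{0}.
\]
The second then gives
\begin{equation}
\Sigma'+\ddot e+\frac{fe}{r^{2}}=-\frac1r\Big(\Sigma-\frac er\Big)+\frac{N}{r^{2}}\,(p-e+4rf\sigma_{x}).
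\end{equation}
Since $\tau N=2Gq^{2}n/r$, the square bracket in \eqref{Sraw} is divisible by $n$, and \eqref{source} follows.

\section{APPENDIX-3 : The outgoing solution at low frequency :}

The static equation has a regular singular point at $r=\infty$. It therefore has a solution $\psi=1/r+O(r^{-2})$, given there by a convergent series. As $\psi''=V\psi$ with $V>0$, we have $\psi>0$ and $\psi'<0$ for all $r\ge R$. Put $w=-\psi'/\psi=1/r+O(r^{-2})$. Then
\begin{equation}
(-\partial_{x}+w)(\partial_{x}+w)=-\partial_{x}^{2}+V,\qquad
(\partial_{x}+w)(-\partial_{x}+w)=-\partial_{x}^{2}+U,\qquad U=2w^{2}-V .
\end{equation}
The terms in $1/r^{2}$ cancel in $U$, so $U=O(R/x^{3})$ for $x\geq R$.

Let $e^{i\omega x}\mu_{\omega}(x)$ be the outgoing solution for the potential $U$. It satisfies the standard Volterra equations \cite{DT}
\begin{equation}
\mu_{\omega}(x)=1+\int_{x}^{\infty}d_{\omega}(x_{1}-x)\,U\mu_{\omega}\,dx_{1},\qquad
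\mu_{\omega}'(x)=-\int_{x}^{\infty}e^{2i\omega(x_{1}-x)}\,U\mu_{\omega}\,dx_{1},
\end{equation}
where $d_{\omega}(s)=\int_{0}^{s}e^{2i\omega s_{1}}ds_{1}$. We have $|d_{\omega}(s)|\le s$ and $\int x|U|\,dx<\infty$. By Gronwall's inequality, $\mu_{\omega}$ is bounded uniformly in $\omega$.

Next, $|d_{\omega}(s)-s|\le\min(|\omega|s^{2},2s)$, and
\[
\int_{R}^{\infty}\min(|\omega|x^{2},2x)\,\frac{R}{x^{3}}\,dx=O(\delta).
\]
Gronwall's inequality, applied to the difference of the equations at $\omega$ and at $0$, gives $\mu_{\omega}-\mu_{0}=O(\delta)$. The second Volterra equation then gives $\mu_{\omega}'-\mu_{0}'=O(\delta/R)$.

The function $(-\partial_{x}+w)(e^{i\omega x}\mu_{\omega})$ solves the original equation and behaves as $-i\omega e^{i\omega x}$ at infinity. It is therefore $\cJ$, and
\begin{equation}
\cJ=e^{i\omega x}\big[(w-i\omega)\mu_{\omega}-\mu_{\omega}'\big],\qquad
\cJ'=-w\cJ+\omega^{2}e^{i\omega x}\mu_{\omega}.
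\end{equation}
At $\omega=0$ the first expression is a static solution that behaves as $1/r$, so it equals $\psi$. Setting $x=R$ proves \eqref{low}.

\section{APPENDIX-4 : The lower bound on the radius of the body :}

Let the interior metric be $-e^{2\nu}dt^{2}+dr^{2}/B+r^{2}d\Omega^{2}$, with a regular centre and $B=1-2G\mathcal M(r)/r>0$. Let $\rho$, $p_{r}$ and $p_{\perp}$ be the total density and pressures, including those of the electric field. We take $p_{r}$ to be continuous and piecewise smooth. The null energy condition is $\rho+p_{r}\ge0$ and $\rho+p_{\perp}\ge0$.

Define $N=1-B+rB\,d\nu/dr$, which agrees with \eqref{abbr} outside the body. This combination is familiar from the study of light rings, where it equals one \cite{Hod}. The Einstein equations and the conservation law give
\begin{equation}
rN=3G\mathcal M+4\pi Gr^{3}p_{r},\qquad \frac{d\mathcal M}{dr}=4\pi r^{2}\rho,\qquad
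\frac{dp_{r}}{dr}=-(\rho+p_{r})\frac{d\nu}{dr}+\frac{2(p_{\perp}-p_{r})}{r}.
\end{equation}
Using $1-r\,d\nu/dr=(1-N)/B$, we obtain
\begin{equation}
\frac{d(rN)}{dr}=4\pi Gr^{2}\Big[(\rho+p_{r})\,\frac{1-N}{B}+2(\rho+p_{\perp})\Big].
\end{equation}
So $rN$ is non-decreasing wherever it is negative. It vanishes at the centre, and hence it never becomes negative. At the surface $rN=3Gm(1-\tau/R)$, which proves \eqref{size}.

\begin{thebibliography}{99}
\bibitem{Dirac} P. A. M. Dirac, Proc. R. Soc. A \textbf{167}, 148 (1938).
\bibitem{DBH} B. S. DeWitt and R. W. Brehme, Ann. Phys. \textbf{9}, 220 (1960); J. M. Hobbs, Ann. Phys. \textbf{47}, 141 (1968).
\bibitem{GHW} S. E. Gralla, A. I. Harte and R. M. Wald, Phys. Rev. D \textbf{80}, 024031 (2009).
\bibitem{MSTQW} Y. Mino, M. Sasaki and T. Tanaka, Phys. Rev. D \textbf{55}, 3457 (1997); T. C. Quinn and R. M. Wald, Phys. Rev. D \textbf{56}, 3381 (1997).
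\bibitem{FHI} T. Futamase, P. A. Hogan and Y. Itoh, arXiv:0811.4020.
\bibitem{ZP} P. Zimmerman and E. Poisson, Phys. Rev. D \textbf{90}, 084030 (2014).
\bibitem{LFW} T. M. Linz, J. L. Friedman and A. G. Wiseman, Phys. Rev. D \textbf{90}, 084031 (2014).
\bibitem{second} A. Pound, Phys. Rev. Lett. \textbf{109}, 051101 (2012); S. E. Gralla, Phys. Rev. D \textbf{85}, 124011 (2012).
\bibitem{MF} J. Moxon and \'E. \'E. Flanagan, Phys. Rev. D \textbf{97}, 105001 (2018).
\bibitem{HBF} A. I. Harte, F. M. Blanco and \'E. \'E. Flanagan, arXiv:2504.11912; F. M. Blanco, \'E. \'E. Flanagan and A. I. Harte, arXiv:2605.14958.
\bibitem{SAN} A. Sarkar, A. Ali and S. Nasri, arXiv:2008.06095.
\bibitem{DW} S. Detweiler and B. F. Whiting, Phys. Rev. D \textbf{67}, 024025 (2003).
\bibitem{NP} E. T. Newman and R. Posadas, Phys. Rev. \textbf{187}, 1784 (1969).
\bibitem{BV} W. B. Bonnor and P. C. Vaidya, in \textit{General Relativity: Papers in Honour of J. L. Synge}, edited by L. O'Raifeartaigh (1972), p.~119; see also M. G\"urses and \"O. Sar{\i}o\u{g}lu, arXiv:gr-qc/0203097.
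\bibitem{AN} T. M. Adamo and E. T. Newman, arXiv:0807.3671.
\bibitem{KNOS} C. Kozameh, E. T. Newman, R. Ortega and G. Silva-Ortigoza, Gen. Relativ. Gravit., doi:10.1007/s10714-008-0695-4.
\bibitem{Zerilli} F. J. Zerilli, Phys. Rev. D \textbf{9}, 860 (1974).
\bibitem{Moncrief} V. Moncrief, Phys. Rev. D \textbf{9}, 2707 (1974); \textbf{10}, 1057 (1974); \textbf{12}, 1526 (1975).
\bibitem{Bicak} J. Bi\v c\'ak, Czech. J. Phys. B \textbf{29}, 945 (1979); Proc. R. Soc. A \textbf{371}, 429 (1980).
\bibitem{Burko} L. M. Burko, arXiv:gr-qc/9507012; arXiv:gr-qc/9902002.
\bibitem{Giorgi} E. Giorgi, arXiv:1812.02278.
\bibitem{Chandra} S. Chandrasekhar, \textit{The Mathematical Theory of Black Holes} (Oxford University Press, 1983), Chap.~5; Proc. R. Soc. A \textbf{392}, 1 (1984).
\bibitem{CDHO} L. C. B. Crispino, S. R. Dolan, A. Higuchi and E. S. de Oliveira, Phys. Rev. D \textbf{90}, 064027 (2014).
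\bibitem{TK} K. Takahara and T. Kitahara, arXiv:2608.11703.
\bibitem{DD} C. M. DeWitt and B. S. DeWitt, Physics \textbf{1}, 3 (1964); M. J. Pfenning and E. Poisson, Phys. Rev. D \textbf{65}, 084001 (2002).
\bibitem{BO} L. Barack and A. Ori, Phys. Rev. D \textbf{64}, 124003 (2001).
\bibitem{MP} K. Martel and E. Poisson, Phys. Rev. D \textbf{71}, 104003 (2005).
\bibitem{DT} P. Deift and E. Trubowitz, Commun. Pure Appl. Math. \textbf{32}, 121 (1979).
\bibitem{Hod} S. Hod, Phys. Lett. B \textbf{727}, 345 (2013).
\end{thebibliography}
\end{document}
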